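# INFLATION FROM ARBITRARILY INHOMOGENEOUS DATA WITH TWO KILLING VECTORS

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Einstein equations with a scalar field are studied for expanding space-times with two commuting Killing vectors, with no restriction on the size of the initial data. If the twist vanishes and $|V'/V|\le\kappa<\sqrt2$, every point inflates. This threshold is sharp. For arbitrary twist the same holds when $\kappa\le 1/2$. Under a bound on $(\ln V)''$, the local geometry approaches that of a flat FRW universe exponentially fast. For potentials that are flat only on an interval, the delay before inflation and the field range lost during it are at most logarithmic in the initial energy density. For constant $V$, the result removes an unproved hypothesis from the cosmic no-hair theorem in $T^2$ symmetry.

&nbsp;

Chaotic inflation$^1$ is meant to work without specially prepared initial conditions, yet its usual derivation starts from a nearly homogeneous field. Mukherjee and Dadhich$^2$ suggested that homogeneity can be dispensed with. They described a kinetically dominated domain with two commuting, hypersurface-orthogonal Killing vectors by a sequence of special solutions ending in a flat FRW universe. The passage from one solution to the next was assumed, and other initial inhomogeneities were left open. We prove that inflation and isotropization follow from the field equations for all expanding data with two commuting Killing vectors. Unlike theirs, our inflation is driven by the potential.

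Homogeneous no-hair theorems are known for a cosmological constant,$^3$ for exponential potentials$^4$ and for wider classes.$^5$ There are also stability theorems for data near inflating solutions.$^6$ The closest results for large inhomogeneities are the following.

Andréasson and Ringström$^7$ (Vlasov matter with a cosmological constant) and Radermacher$^8$ (scalar field with constant potential) proved pointwise approach to de Sitter space when the twist vanishes. With twist, both had to assume an inequality called $\lambda$-asymptotics. Creminelli, Hershkovits, Senatore and Vasy$^9$ treated more general orbits and matter with a cosmological constant, assuming that singularities are crushing, and obtained dilution of matter in an integral sense. Wang and Senatore$^{10}$ extended that method to $\Lambda_1\le V\le\Lambda_2<\frac32\Lambda_1$ and bounded the growth of the total volume. None of these large-data theorems covers an exponential or monomial potential. Numerical studies have reached differing conclusions about the robustness of inflation.$^{11,12}$

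We set $8\pi G=1$ and take $V\ge0$ smooth. Let the orbits of the Killing vectors $\partial_\theta,\partial_z$ expand along both null normals, so that their area $e^{2N}$ defines a time. The metric is

$$ds^2=-\frac{dN^2}{h^2}+\frac{dr^2}{h^2c^2}+e^{2N}\Big\{e^{P}[d\theta+Q\,dz+(G+QH)dr]^2+e^{-P}(dz+H\,dr)^2\Big\},\tag{1}$$

where all functions depend on $(N,r)$. Thus $N$ counts e-folds, $h>0$ is the Hubble rate of the orbits, and $c>0$ is the comoving Hubble length along $r$. This is the metric of refs. 7 and 8, with $t=e^{2N}$, $h^2=\frac14t^{-3/2}e^{-\lambda/2}$ and $c=2t\alpha^{1/2}$. The functions $G,H$ enter the dynamics only through two twist constants $J,K$, in the combination

$$U=\tfrac14e^{-6N}\left[e^{-P}J^2+e^{P}(K-QJ)^2\right].\tag{2}$$

Regard $\Phi=(\phi,P,Q)$ as a map into the product of a line and a hyperbolic plane, with metric $d\phi^2+\frac12(dP^2+e^{2P}dQ^2)$. Products, gradients and $\nabla$ refer to this target, and $\perp$ denotes the $(P,Q)$ part. Put

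$$E=c\,\partial_r,\quad D_\pm=\partial_N\pm E,\quad \Pi=\partial_N\Phi,\quad Z=E\Phi,\quad X_\pm=\Pi\pm Z,\tag{3}$$

$$v=V/h^2,\quad u=U/h^2,\quad w=v+u,\quad g={\rm grad}\ln V,\quad n={\rm grad}\ln U.\tag{4}$$

From (2), $|n|=\sqrt2$, $n\cdot g=0$ and $\nabla n$ is bounded. Without twist, $u=0$ and the terms containing $n$ are absent. The field equations$^8$ become

$$\begin{gathered}\partial_N\ln c=2-w,\qquad \partial_N\ln h^2=w-3-\tfrac12(|\Pi|^2+|Z|^2),\\ E\ln h^2=-\Pi\cdot Z,\qquad \nabla_N\Pi-\nabla_EZ+w\Pi=-vg-un.\end{gathered}\tag{5}$$

Since $[\partial_N,E]=(2-w)E$, they give

$$D_\pm\ln h^2=w-3-\tfrac12|X_\pm|^2,\tag{6}$$

$$\nabla_\pm X_\mp=(1-w)X_\mp-X_\pm-vg-un.\tag{7}$$

In an orthonormal frame, the second fundamental form $k$ of the slices satisfies

$$|k/h-\mathbb 1|^2=\tfrac14\sigma^2+|\Pi^\perp|^2+2u,\qquad \sigma=w-3+\tfrac12(|\Pi|^2+|Z|^2).\tag{8}$$

The three terms come from the $rr$ entry, the orbit block and the mixed entries. A point *inflates* if the comoving Hubble length decreases there, that is, if $w>2$. In a flat FRW universe this is the condition $\ddot a>0$.

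Smooth data are given at $N=0$, with $r$ ranging over a circle or a compact interval (a slab). We choose $r$ so that $c=1$ initially. Widths are then measured in local Hubble lengths. Let $\Omega$ be the future domain of dependence of the data.

We use one external theorem: for smooth $V\ge0$, smooth periodic data have a unique smooth solution for all $N\ge0$ (ref. 8). It also covers slabs. Indeed, extend $\Phi$ and $\Pi$ to a larger circle, adjust them outside the slab so that $\oint\Pi\cdot Z\,dr=0$, and obtain $h$ from the constraint in (5).

The size of the data is measured by

$$\Psi=\frac{\max(V+\frac43U,\;3h^2)+\frac12h^2\max_\pm|X_\pm|^2}{V}\ge1,\qquad L=\ln\max_{N=0}\Psi.\tag{9}$$

Write $\gamma=3-\kappa^2/2$ and $\Delta=\gamma-2$. All estimates below are uniform in $r$ on $\Omega$.

**Theorem A.** *Let $V>0$ and $|V'/V|\le\kappa$ everywhere, with $\kappa<\sqrt2$ if the twist vanishes and $\kappa\le\frac12$ otherwise. Then the following hold for all data.*

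*(i) $\liminf_{N\to\infty}v\ge\gamma>2$, so all points inflate from some time on. The $X_\pm$ are bounded, and $u$ and $X_\pm^\perp$ decay exponentially in $N$.*

*(ii) If also $|(\ln V)''|\le\Delta^2/3$, then*

$$Z,\qquad k/h-\mathbb 1,\qquad {}^{(3)}{\rm Ric}/h^2,\qquad 3-(V+\tfrac12\dot\phi^2)/h^2$$

*decay exponentially, where $\dot\phi=h\,\partial_N\phi$. Periodic solutions are future causally geodesically complete.*

**Theorem B.** *Let $V>0$ and $|V'/V|\le\kappa\le\frac12$ on a closed interval $I$ containing the initial range $I_0$ of $\phi$. The twist is arbitrary. Let $S\le\infty$ be the time up to which $\phi$ stays in $I$ throughout $\Omega$, and put $N_0=2L+2$, $N_1=4L+5$. The following hold for $N\le S$.*

*(i) Every point with $N\ge N_0$ inflates, with $v\ge8/3$. For $N\ge N_1$,*

$$|X_\pm|\le4\kappa+e^{-2(N-N_1)/3}.\tag{10}$$

*(ii) The field obeys*

$${\rm dist}(\phi,I_0)\le7L+11+4\kappa N.\tag{11}$$

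*Hence $S\ge(d-7L-11)/(4\kappa)$ if the ends of $I$ are at distance at least $d$ from $I_0$.*

*(iii) For $N\ge N_1+1$, the three principal expansion rates equal $\sqrt{V/3}\,[1+O(\epsilon)]$, where $\epsilon=\kappa^2+e^{-(N-N_1)/2}$ and the implied constant is absolute.*

*(iv) If $|(\ln V)''|\le\eta\le\frac16$ on $I$, then for $N\ge N_1$*

$$|\partial_N\phi+V'/V|\le2\eta\kappa+4e^{-(N-N_1)/2}.\tag{12}$$

Estimating $|X_\pm|$ along light rays is standard in this symmetry class,$^{7,8,13}$ and the twist-free bound on $v$ for constant $V$ is in refs. 7 and 8. The main new ingredient is inequality (17) for $\Psi$, which controls both the twist and the motion of the field. The proofs follow the three stages of the evolution.

### 1. *Pre-inflationary stage:*

We need a maximum principle of the type used by Hamilton.$^{14}$ Take finitely many functions $F_j$, each paired with a vector field $D_j\in\{D_+,D_-,\partial_N\}$. Let $F(N)$ be their maximum over $j$ and over the slice of $\Omega$. Suppose it is attained by $F_j$ at a point where $F_j$ is smooth. The backward integral curve of $D_j$ stays in $\Omega$, and $F_j\le F$ along it. Therefore

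$$F'\le D_jF_j\quad\text{at that point},\tag{13}$$

where $F'$ is the upper left Dini derivative. As $F$ is continuous, it can be compared with solutions of ordinary differential equations. An inequality for $F'$ is needed only when $F$ exceeds the comparison function, so zeros of norms cause no difficulty.

Put $y=1/v$ and $R=U/V$, so that $wy=1+R$. Equation (6) gives

$$D_\pm\ln y=w-3-\tfrac12|X_\pm|^2-g\cdot X_\pm.\tag{14}$$

Completing the square, we obtain

$$D_\pm y\le1+R-\gamma y.\tag{15}$$

Suppose first that the twist vanishes, and let $b=\max(1,\gamma\max_{N=0}y)$. Then $\gamma y\le1+(b-1)e^{-\gamma N}$. Every point inflates once $N\ge\gamma^{-1}\ln(2b/\Delta)$.

By (5) we also have $c\le e^{2N}\min(1,be^{-\gamma N})$. Each edge of a slab thus moves inward by at most $\gamma b^{2/\gamma}/(2\Delta)$, and a slab wider than $\gamma b^{2/\gamma}/\Delta$ survives for ever. The onset time and this width depend on the data only through $\max h^2/V$.

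Now allow twist, and let $\kappa\le\frac12$. Since $|n-g|\le\frac32$,

$$D_\pm R=R\,[-6+(n-g)\cdot X_\pm]\le R\,(-6+\tfrac32|X_\pm|).\tag{16}$$

Large waves can therefore amplify the twist. To control them, note that $\Psi$ is the largest of the four smooth functions

$$A_\mp=1+\tfrac43R+\tfrac12y|X_\mp|^2,\qquad B_\mp=3y+\tfrac12y|X_\mp|^2.$$

We claim that wherever $F_\mp\in\{A_\mp,B_\mp\}$ equals $\Psi$,

$$D_\pm\ln F_\mp\le\tfrac32\kappa^2-\tfrac1{12}|X_\pm|^2.\tag{17}$$

By symmetry it suffices to treat $D=D_+$. Write $m=|X_-|$, $x=|X_+|$ and $\Gamma=\kappa^2-x^2/12$. Maximality gives $x\le m$. From (14), (7) and $\kappa x\le\kappa^2+x^2/4$,

$$D\ln y\le w-3+\Gamma-\tfrac16x^2,\qquad D(\tfrac12m^2)\le(1-w)m^2+xm+(\kappa v+\sqrt2u)m.$$

These combine to give

$$vD(\tfrac12ym^2)\le\tfrac12\Gamma m^2+T+v(\kappa m-\tfrac12m^2)+u(\sqrt2m-\tfrac12m^2),\tag{18}$$

where

$$T=xm-\tfrac12m^2-\tfrac1{12}x^2m^2\le\tfrac12x^2-\tfrac1{12}x^4\le\min(\tfrac12x^2,\tfrac34).$$

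If $A_-=\Psi$, then $v+\frac43u\ge3$, so $T\le\frac16vx^2+\frac13u$. By (16), $vD(\frac43R)\le u(2x-8)$. Add this to (18). The coefficient of $v$ is then at most

$$\kappa m-\tfrac12m^2+\tfrac16x^2\le\kappa^2-\tfrac14m^2+\tfrac16x^2\le\Gamma.$$

The coefficient of $u$ is at most

$$(2+\sqrt2)m-\tfrac7{18}m^2-\tfrac{23}3-\tfrac19x^2\le-\tfrac19x^2\le\tfrac43\Gamma,$$

because $\frac9{14}(2+\sqrt2)^2<7.5<\frac{23}3$. Hence $vDA_-\le\Gamma(v+\frac43u+\frac12m^2)=\Gamma vA_-$.

If $B_-=\Psi$, then $v+\frac43u\le3$. Add $vD(3y)\le3(w-3+\Gamma)-\frac12x^2$ to (18). Use $T\le\frac12x^2$, and bound the two brackets in (18) by $\kappa^2/2$ and $1$. Since $B_-\ge1$,

$$vDB_-\le\Gamma vB_-+3(v+\tfrac43u-3)+\tfrac12\kappa^2v\le(\Gamma+\tfrac12\kappa^2)vB_-.$$

This proves (17).

The negative term in (17) allows us to insert a weight. Let $\omega>0$ satisfy $D_\pm\ln\omega\le-\nu+\beta|X_\pm|$. Apply (13) to $\omega A_\mp$ and $\omega B_\mp$, and use $\beta x-x^2/12\le3\beta^2$. The result is

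$$\omega\le\omega\Psi\le\Big(\max_{N=0}\omega\Big)\exp\left[L+(\tfrac32\kappa^2+3\beta^2-\nu)N\right].\tag{19}$$

We make three choices. The first is $\omega=1$. The second, when the twist is nonzero, is $\omega=R^{1/2}$, for which $\nu=3$, $\beta=\frac34$ and $R\le\frac34e^L$ initially. The third is $\omega=e^{\pm\beta\phi}$, optimized over $\beta>0$. They give, in turn,

$$\begin{gathered}\Psi\le e^{L+3N/8},\qquad R\le\rho(N):=\tfrac34e^{3L-15N/8},\\ {\rm dist}(\phi,I_0)\le\sqrt{12LN+18\kappa^2N^2}.\end{gathered}\tag{20}$$

So the twist decays relative to the potential, whatever the data.

Since $\gamma\ge23/8$, the function $1/\gamma+\rho$ is a supersolution of (15). Initially it exceeds $e^L/3\ge y$. Also $\rho(N_0)<0.018$. Thus

$$y\le1/\gamma+\rho,\qquad\text{and}\qquad v\ge8/3\ \text{ for }N\ge N_0.\tag{21}$$

By (5), $c\le e^{2N}$ up to $N_0$, and $c$ decays at rate at least $2/3$ afterwards. A slab wider than $4e^{4L+4}$ therefore survives as long as $\phi$ stays in $I$.

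### 2. *Inflationary stage:*

Let $M$ and $M_\perp$ be the maxima of $|X_\pm|$ and $|X_\pm^\perp|$ on a slice. Equation (7) splits along the two factors of the target, so (13) gives

$$\begin{aligned}M'&\le2M-v(M-\kappa)-u(M-\sqrt2)\le2M-v(M-\kappa-\sqrt2R),\\ M_\perp'&\le2M_\perp-v(M_\perp-\sqrt2R).\end{aligned}\tag{22}$$

The coefficients are evaluated at a maximum point. We may replace $v$ by a lower bound whenever the bracket it multiplies is non-negative. From (14) we also have

$$D_\pm y\ge1-(3+\tfrac12M^2+\kappa M)y.\tag{23}$$

Under the hypotheses of Theorem A, stage 1 shows that $\liminf v\ge\gamma>2$ and that $R$ vanishes or decays exponentially. By (22), $M$ is bounded and $M_\perp$ decays exponentially. By (23), $v$ is bounded above, so $u=Rv$ also decays exponentially. This proves A(i).

The threshold $\sqrt2$ cannot be raised. For $V=e^{-\kappa\phi}$ with $\sqrt2\le\kappa<\sqrt6$, the power-law FRW solution has $w=3-\kappa^2/2\le2$ at all times.

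For constant $V$ we have $\kappa=0$, so $\liminf 4t^{3/2}e^{\lambda/2}V\ge3$ for any twist. This is exactly the $\lambda$-asymptotics condition. Radermacher$^8$ showed that a $T^2$-symmetric solution with constant $V>0$ satisfying it is future complete and asymptotically de Sitter like, with convergence of all spatial derivatives. That theorem is now unconditional. It includes vacuum with a positive cosmological constant.

For Theorem B we need bounds in terms of $L$ alone. On $[0,N_0]$ we have $\Psi\le\bar\Psi=e^{7L/4+3/4}$, and $v\ge M^2/(2\bar\Psi)$ at a maximum point of $|X_\pm|$. When $M\ge2\sqrt2$, (22) therefore gives

$$M'\le2M-M^3/(4\bar\Psi).$$

The corresponding equation has the solution $[8\bar\Psi/(1-e^{-4N})]^{1/2}$, which exceeds $2\sqrt2$ and diverges as $N\to0$. Hence $M(N_0)\le4.2\,e^{7L/8}$.

For $N\ge N_0$, (21) and (22) give $M'\le-\frac23M+\frac83(\kappa+\sqrt2\rho)$ whenever $M\ge\kappa+\sqrt2\rho$. The solution of the corresponding linear equation starting at $4\kappa+4.2\,e^{7L/8}$ stays above this level. Integrating it, we find

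$$M\le4\kappa+4.3\,e^{7L/8}e^{-2(N-N_0)/3}.$$

As $N_1-N_0=2L+3$, this implies (10) and completes B(i).

For $N\le N_1$, the last bound in (20) is at most $\sqrt3N_1+4\kappa N$, because $L\le N_1/4$. For later times, integrating (10) at fixed $r$ adds at most $4\kappa(N-N_1)+\frac32$. This proves B(ii).

For $N\ge N_1$ we have $M\le3$, so (23) gives $D_\pm y\ge1-9y$. Thus $y\ge1/10$ for $N\ge N_1+1$. Since $y\le3/8$, (23) and (10) also give $D_\pm y\ge1-3y-O(\epsilon)$. Together with (21), this yields $v=3+O(\epsilon)$ for $N\ge N_1+1$. Then $u=Rv=O(\epsilon^2)$ and $\sigma=O(\epsilon)$, while $M_\perp=O(\epsilon)$ by (22). Equation (8) proves B(iii).

The departure from slow roll is $Y_\pm=X_\pm+g$. By (7),

$$\nabla_\pm Y_\mp=(1-w)Y_\mp-Y_\pm+u(g-n)+\nabla_{X_\pm}g.$$

Let $\mu=\max|Y_\pm|$ on a slice. If $|(\ln V)''|\le\eta$, the last term has norm at most $\eta(\mu+\kappa)$, so

$$\mu'\le(2+\eta)\mu+\eta\kappa-v(\mu-\tfrac32R).\tag{24}$$

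For $\eta\le\frac16$ and $N\ge N_1$, this gives $\mu'\le-\frac12\mu+\eta\kappa+4\rho$ whenever $\mu\ge\frac32\rho$. Since $\mu(N_1)\le\frac72$ and $\rho(N_1)<10^{-4}$, we obtain $\mu\le2\eta\kappa+4e^{-(N-N_1)/2}$. This proves B(iv).

As an application take $V\propto\phi^4$, the potential of ref. 2. Consider data with $\phi\ge\phi_0$, on a circle or a slab of the width found after (21). Let $\phi_0\to\infty$ with $L=o(\phi_0)$. Fix $0<a<\frac12$ and take $I=[a\phi_0,\infty)$, so that $\kappa=4/(a\phi_0)$ and $\eta=4/(a\phi_0)^2$.

By (11), $S>N_1$ and $\phi\ge\phi_0-o(\phi_0)$ at $N_1$. At fixed $r$, put $\xi=\max(0,\sqrt{\phi_0^2-8N}-\phi)$. Then (12) gives

$$\xi'\le\eta\xi+2\eta\kappa+4e^{-(N-N_1)/2}.$$

For $N_1\le N\le\min(S,\phi_0^2/8)$ we have $\eta N\le1/(2a^2)$, and the source terms have bounded integral. Hence $\xi=o(\phi_0)$, and $\phi$ cannot leave $I$ before $N=(1-4a^2)\phi_0^2/8$. Since $a$ is arbitrary, inflation lasts throughout $\Omega$ for at least

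$$(1-o(1))\,\phi_0^2/8$$

e-folds. This is the count of the homogeneous theory,$^1$ although the initial kinetic, gradient and shear energies may exceed $V$ by a factor $e^{o(\phi_0)}$.

The linear dependence on $L$ in (11) is necessary. A flat FRW solution with constant $V$ and initial kinetic energy $\rho_0$ has $(\partial_N\phi)^2=6/(1+Ve^{6N}/\rho_0)$. Its field travels a distance $L/\sqrt6+O(1)$.

### 3. *Approach to the FRW universe:*

It remains to prove A(ii). Take $\eta=\Delta^2/3$, and note that $0<\Delta\le1$ and $\kappa^2=2(1-\Delta)$. Equation (24) gives $\limsup\mu\le\eta\kappa/(\Delta-\eta)\le\kappa\Delta/2$. Therefore

$$\limsup\gamma(\eta+\mu^2)\le\tfrac16(2+\Delta)(5-3\Delta)\Delta^2\le\tfrac53\Delta^2.\tag{25}$$

Let $\psi_\pm=\nabla_EX_\pm$. The constraint in (5) gives $Ev=vZ\cdot(\Pi+g)$ and $Eu=uZ\cdot(\Pi+n)$. Apply $\nabla_E$ to (7) and use $[D_\pm,E]=(2-w)E$. For some $\delta>0$,

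$$\begin{aligned}\nabla_\pm\psi_\mp&=(3-2w)\psi_\mp-\psi_\pm-v\,[Z\cdot(\Pi+g)]\,Y_\mp-v\nabla_Zg+O(e^{-\delta N}),\\ \nabla_NZ&=(2-w)Z+\tfrac12(\psi_++\psi_-).\end{aligned}\tag{26}$$

The remainder consists of $-(Eu)(X_\mp+n)-u\nabla_Zn$ and a target curvature term of size $O(M_\perp^3)$. It does not involve $\psi_\pm$, and it decays exponentially by A(i).

Put $q=9\Delta/10$, and let $F$ be the maximum of $|\psi_+|$, $|\psi_-|$ and $q|Z|$ on a slice. If $q|Z|$ attains it, then

$$F'\le(2-w+q)F\le(-\Delta/10+o(1))F.$$

If $|\psi_\mp|$ attains it, then $|\Pi+g|\le\mu$ gives

$$F'\le\Big[4-v\Big(2-\frac{\eta+\mu^2}{q}\Big)\Big]F+O(e^{-\delta N}).$$

By (25) the inner bracket is eventually positive, so we may use $v\ge\gamma-o(1)$. The coefficient of $F$ is then at most $-2\Delta+\frac{50}{27}\Delta+o(1)$, which is eventually negative and bounded away from zero. Thus $Z$ and $\psi_\pm$ decay exponentially.

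For the remaining shear, (5) and (2) give

$$\partial_Nw=(vg+un)\cdot\Pi-6u+w\left[3-w+\tfrac12(|\Pi|^2+|Z|^2)\right],$$

$$\tfrac12\partial_N(|\Pi|^2+|Z|^2)=E(\Pi\cdot Z)+2|Z|^2-w(|\Pi|^2+|Z|^2)-(vg+un)\cdot\Pi.$$

Adding them, we get

$$\partial_N\sigma=-w\sigma+E(\Pi\cdot Z)+2|Z|^2-6u.\tag{27}$$

The source decays exponentially and $w>2$ at late times, so $\sigma$ decays exponentially. By (8), the same is true of $k/h-\mathbb 1$ and of $3-(V+\frac12\dot\phi^2)/h^2$.

On a fixed slice, $G$ and $H$ can be removed locally by shifting $\theta$ and $z$ by functions of $r$. The slice is then a family of flat orbits of equal area, parametrized by arc length $\ell$, with $\partial_\ell=hE$. Its curvature is bounded by a constant times

$$|\nabla_\ell\partial_\ell\Phi|+|\partial_\ell\Phi|^2\le h^2\left[|\nabla_EZ|+(1+|\Pi|)|Z|^2\right].$$

Hence ${}^{(3)}{\rm Ric}/h^2$ decays exponentially.

Finally, consider a future-inextendible causal geodesic in a periodic solution. The slices are compact, so $N\to\infty$ along it. Let $\tau$ be its affine parameter and $\mathcal E$ its energy relative to the slices, so that $dN/d\tau=h\mathcal E$. Once $k$ is positive, the geodesic equation gives

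$$d\ln\mathcal E/dN\le|E\ln h|=\tfrac12|\Pi\cdot Z|.$$

Also $\partial_N\ln h^2\le\sigma$. Both right-hand sides decay exponentially, so $h\mathcal E$ is bounded and $\tau\to\infty$. This completes the proof of Theorem A.

For $V=e^{-\kappa\phi}$ we may put $\eta=0$ in (24), and then $\partial_N\phi\to\kappa$. The power-law attractor of Kitada and Maeda$^4$ therefore attracts all the inhomogeneous solutions covered by Theorem A.

In conclusion, within this symmetry class no initial inhomogeneity, shear or kinetic energy prevents inflation on a sufficiently flat potential. Theorem A places no condition on the initial value of $\phi$, so it includes the sub-Planckian, kinetically dominated starting point sought in ref. 2. Theorem B shows that a finite flat range suffices, and that the extra range required grows only logarithmically with the initial energy density.

The analysis does not cover a neighbourhood of a regular axis, nonzero twist with $\frac12<\kappa<\sqrt2$, or data without symmetry. It says nothing about the past singularity or reheating. The numerical constants in Theorem B have not been optimized, and they are too large to decide the particular models simulated in refs. 11 and 12.

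### References:

1. A.D. Linde, Phys. Lett. B **129**, 177 (1983).
2. S. Mukherjee and N. Dadhich, *Inhomogeneous chaotic inflation*, arXiv preprint (October 1993).
3. R.M. Wald, Phys. Rev. D **28**, 2118 (1983).
4. Y. Kitada and K. Maeda, Phys. Rev. D **45**, 1416 (1992).
5. A.D. Rendall, arXiv:gr-qc/0403070 and arXiv:gr-qc/0501072.
6. J.M. Heinzle and A.D. Rendall, Commun. Math. Phys. **269**, 1 (2007); H. Ringström, Invent. Math. **173**, 123 (2008) and Commun. Math. Phys. **290**, 155 (2009).
7. H. Andréasson and H. Ringström, J. Eur. Math. Soc. **18**, 1565 (2016).
8. K. Radermacher, arXiv:1712.01801.
9. P. Creminelli, O. Hershkovits, L. Senatore and A. Vasy, arXiv:2004.10754.
10. J. Wang and L. Senatore, arXiv:2111.09257.
11. W.E. East, M. Kleban, A. Linde and L. Senatore, JCAP **09** (2016) 010; K. Clough et al., JCAP **09** (2017) 025.
12. D. Garfinkle, A. Ijjas and P.J. Steinhardt, Phys. Lett. B **843**, 138028 (2023); J. Shterenberg, D. Garfinkle, A.I. Rosenzweig, D. Shlivko and P.J. Steinhardt, arXiv:2608.24997.
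13. B.K. Berger, P.T. Chruściel, J. Isenberg and V. Moncrief, Ann. Phys. **260**, 117 (1997).
14. R.S. Hamilton, J. Differential Geom. **24**, 153 (1986).
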